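\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ot}{\otimes}
\newcommand{\io}{\iota}
\newcommand{\om}{\omega}
\newcommand{\de}{\Delta}
\newcommand{\deh}{\hat{\Delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mh}{\hat{M}}
\newcommand{\Ah}{\hat{A}}
\newcommand{\Jh}{\hat{J}}
\newcommand{\Ahu}{\hat{A}^{\mathrm{u}}}
\newcommand{\Ac}{A^{\mathrm{c}}}
\newcommand{\Ahc}{\hat{A}^{\mathrm{c}}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
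\newcommand{\cst}{C$^*$}
\newcommand{\lf}{\mathbin{{}_{\mathrm f}\!\ltimes}}
\newcommand{\lr}{\mathbin{{}_{\mathrm r}\!\ltimes}}
\newcommand{\Morita}{\underset{\text{\rm Morita}}{\sim}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}
\begin{center}
{\LARGE\bf Imprimitivity for regular quantum groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We prove that every regular locally compact quantum group is strongly regular. It follows that Vaes' imprimitivity theorems hold for all closed quantum subgroups of a quantum group if and only if that quantum group is regular. We also construct a closed quantum subgroup of a non-regular quantum group which has no \cst-algebraic quantum homogeneous space. This answers two questions of Vaes.
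\end{abstract}

\section{Introduction}

Mackey's imprimitivity theorem \cite{Mackey}, in the form given to it by Rieffel \cite{Rieffel}, says that $G \lf C_0(G/G_1)$ is Morita equivalent to $C^*(G_1)$ for every closed subgroup $G_1$ of a locally compact (l.c.) group $G$. Green \cite{Green} extended it to \cst-dynamical systems. Vaes \cite{Vaes} carried both results over to l.c.\ quantum groups. For a closed quantum subgroup $(A_1,\de_1)$ of $(A,\de)$, he constructed a \emph{quantum homogeneous space} $D$ and an \emph{induced \cst-algebra} $\Ind C$ for each continuous coaction of $(A_1,\de_1)$ on $C$, and he proved that
\begin{equation}\label{eq.intro}
\Ahu \lf D \Morita \Ahu_1 \; , \qquad \Ahu \lf \Ind C \Morita \Ahu_1 \lf C \; ,
\end{equation}
together with the reduced versions of these equivalences.

His hypothesis is that $(A,\de)$ is \emph{strongly regular}: the full crossed product $\Ahu \lf A$ is the algebra of compact operators. The usual \emph{regularity} of Baaj and Skandalis \cite{BS} asks this only of the reduced crossed product. Two questions about the hypothesis are left open in \cite{Vaes}.
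\begin{itemize}
\item Is there a regular quantum group which is not strongly regular (\cite{Vaes}, Remark 2.12)?
\item Does $D$ exist without any regularity assumption (\cite{Vaes}, after Theorem 6.2)?
\end{itemize}
We answer both in the negative. The first answer is our main result: \emph{regularity implies strong regularity} (Theorem \ref{thm.main}). Consequently, \emph{the equivalences \eqref{eq.intro} hold for all closed quantum subgroups if and only if $(A,\de)$ is regular} (Theorem \ref{thm.imprim}). The second answer (Theorem \ref{thm.counter}) shows that the hypothesis cannot be dropped even from the existence theorem for $D$.

Let us review the earlier work on these hypotheses. Vaes observed that regularity is enough to construct $D$, and Kitamura (\cite{Kit}, Section 3) records that the statements about reduced crossed products do not need strong regularity. Kalantar, Kasprzak, Skalski and So{\l}tan (\cite{KKSS}, Theorem 5.3) removed strong regularity from the imprimitivity theorem for corepresentations when the subgroup is open. Hall, Huang, Krajczok and Tobolski \cite{HHKT} proved that strong regularity is self-dual and that, for a regular quantum group, it is equivalent to the Stone--von Neumann theorem. In the non-regular case, So{\l}tan \cite{Sol} studied examples of homogeneous spaces, and Roy and Woronowicz \cite{RW} extended Vaes' version of Landstad's theorem by weakening the notion of action.

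We explain the idea of the main proof. Let $\lambda$ be the quotient map from $\Ahu \lf A$ onto the compact operators, and let $x$ be self-adjoint. Suppose that $x$ had compact support in a group. Then $x^n$ would live on a set of exponentially bounded volume, and one would get $\|f(x)\| \leq C^n \|f(\lambda(x))\|$ for polynomials $f$ of degree $n$. Since the spectrum of $\lambda(x)$ accumulates only at $0$, such an estimate forces $x$ and $\lambda(x)$ to have the same spectrum. The use of growth to compare spectra goes back to Hulanicki \cite{Hul}; see also the spectral interpolation of Samei and Wiersma \cite{SW}.

Compact supports are not available in a general quantum group, and most of the paper is spent on a substitute. After the preliminaries, we use regularity in Section \ref{sec.fixed} to produce a family of vectors out of fixed points of compact operators. In Section \ref{sec.growth}, we show that the $n$-fold convolution products of the corresponding vector functionals are concentrated on exponentially bounded volume, up to an exponentially small error of any prescribed rate. The main theorem follows in Section \ref{sec.main} and the imprimitivity results in Section \ref{sec.imprim}. Section \ref{sec.counter} contains the counterexample and is independent of the main proof.

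\begin{notation}
Tensor products of \cst-algebras are minimal, $\M(A)$ is the multiplier algebra of $A$, and $[X]$ is the closed linear span of $X$. Inner products are linear in the first variable. We view $\xi \in H$ as an operator $\C \to H$ and write $\om_{\xi,\eta}(x) = \eta^* x \xi$ and $\om_\xi = \om_{\xi,\xi}$. Leg numbering is also used for vectors: $p_{23}$ inserts $p$ in the legs $2$ and $3$, and $q_3^*$ contracts the third leg with $q$. If $C$ is a \cst-algebra, $C \ot H$ and $H \ot C$ denote the usual \cst-$C$-module, i.e.\ the \emph{norm} closure of the algebraic tensor product.
\end{notation}

\section{Preliminaries}

\subsection{Locally compact quantum groups}

The facts in this subsection are standard; see \cite{KV1,KV2}. Our notation is that of \cite{Vaes}.

Let $(M,\de)$ be a l.c.\ quantum group, represented on the GNS-space $H$ of its left Haar weight. We have the dual $(\Mh,\deh)$, the reduced \cst-algebras $A$ and $\Ah$, and the modular conjugations $J$ and $\Jh$. Put $\Ac = JAJ$ and $\Ahc = \Jh \Ah \Jh$. The left and right regular corepresentations $W \in \M(A \ot \Ah)$ and $V \in \M(\Ahc \ot A)$ are multiplicative unitaries with
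$$\de(x) = W^*(1 \ot x)W = V(x \ot 1)V^* \; , \quad (\io \ot \de)(V) = V_{12}V_{13} \; , \quad W^* = (\Jh \ot J)W(\Jh \ot J) \; .$$
Writing $\Sigma$ for the flip, we have
\begin{equation}\label{eq.U}
U := \Sigma V \Sigma = (1 \ot \Jh J) W (1 \ot J \Jh) \; .
\end{equation}
We write $\mu * \nu = (\mu \ot \nu)\de$ for $\mu,\nu \in M_*$, and $\de^{(j)} : M \to M^{\ot j}$ for the iterated comultiplication. Put $\rho(\om) = (\io \ot \om)(V)$. The space
$$\cP := \{ b \in \rho(M_*) \mid b^* \in \rho(M_*) \}$$
is dense in $\Ahc$. The right Haar weight $\psi$ has a GNS-map $\Gamma : \cN_\psi \to H$, and
\begin{align}
\psi\bigl((\io \ot \om)\de(h)\bigr) &= \om(1)\psi(h) && \text{for all } h \in M^+ , \; \om \in M_*^+ \; , \label{eq.inv}\\
\Gamma\bigl((\io \ot \om)\de(x)\bigr) &= \rho(\om)\Gamma(x) && \text{for all } x \in \cN_\psi , \; \om \in M_* \; . \label{eq.Gamma}
\end{align}

We shall work with the \emph{commutant of the dual} (\cite{KV2}, Section 4). This is the l.c.\ quantum group $(\Mh',\delta)$, where
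$$\delta(z) = V^*(1 \ot z)V \; , \qquad (\delta \ot \io)(V) = V_{13}V_{23} \; .$$
Its left regular corepresentation is $V$. Its right regular corepresentation $\widetilde{V} \in M' \ot \Mh'$ satisfies $[(\io \ot \om)(\widetilde{V}) \mid \om \in \B(H)_*] = \Ac$. Let $\Lambda' : \cN \to H$ be the GNS-map of its left Haar weight and let $\varrho$ be its modular element. For $w \in \cN$, $\om \in \B(H)_*$, $p \in D(\varrho^{1/2})$ and $q \in H$, the elements $(\om \ot \io)\delta(w)$ and $(\io \ot \om_{p,q})\delta(w)$ belong to $\cN$ and
\begin{align}
\Lambda'\bigl((\om \ot \io)\delta(w)\bigr) &= (\om \ot \io)(V^*)\,\Lambda'(w) \; , \label{eq.left}\\
\Lambda'\bigl((\io \ot \om_{p,q})\delta(w)\bigr) &= (\io \ot \om_{\varrho^{1/2}p,q})(\widetilde{V})\,\Lambda'(w) \; . \label{eq.right}
\end{align}
Formula \eqref{eq.right} is \eqref{eq.Gamma} for $(\Mh',\delta)$, rewritten using $\delta(\varrho) = \varrho \ot \varrho$ and the fact that $z \mapsto \Lambda'(z\varrho^{1/2})$ gives the GNS-map of the right Haar weight.

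\subsection{Crossed products and regularity}

A \emph{covariant pair} $(X,\pi)$ on a Hilbert space $K$ consists of a unitary $X \in \M(A \ot \K(K))$ and a non-degenerate representation $\pi$ of $A$ such that
$$(\de \ot \io)(X) = X_{13}X_{23} \; , \qquad (\io \ot \pi)\de(a) = X^*(1 \ot \pi(a))X \quad\text{for all } a \in A \; .$$
Covariant pairs correspond to non-degenerate representations of $\Ahu \lf A$. The image of such a representation is $[\pi(a)(\om \ot \io)(X^*) \mid a \in A, \om \in M_*]$. We denote by $\lambda$ the representation on $H$ given by the pair $(W,\io)$. Its image $[A\Ah]$ is irreducible and isomorphic to $\Ah \lr A = V([A\Ah] \ot 1)V^*$.

The quantum group is \emph{regular} \cite{BS} if the space
$$[\cC(W)] = [(\eta^* \ot 1)W(1 \ot \xi) \mid \xi,\eta \in H]$$
equals $\K(H)$. By Proposition 2.6 in \cite{BSV}, this happens if and only if $\Ah \lr A \cong \K(H)$. It is \emph{strongly regular} \cite{Vaes} if $\Ahu \lf A \cong \K(H)$, i.e.\ if it is regular and $\lambda$ is faithful.

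We use two consequences of regularity:
\begin{gather}
[A\Ah] = [\Ahc \Ac] = \K(H) \; , \label{eq.reg1}\\
(\Ahc \ot 1)V(1 \ot H) \subset \Ahc \ot H \; . \label{eq.reg2}
\end{gather}
The two algebras on the left of \eqref{eq.reg1} are conjugate under $J\Jh$. Formula \eqref{eq.reg2} follows from $[(\Ahc \ot 1)V(1 \ot A)] = \Ahc \ot A$, which is Proposition 3.6 in \cite{BS}.

The next lemma is a form of Fell absorption, familiar from \cite{BS}. It does not require regularity.

\begin{lemma}\label{lem.absorb}
Let $(X,\pi)$ be a covariant pair on $K$ and put $\Theta = X(\io \ot \pi)(V) \in \B(H \ot K)$.
\begin{enumerate}
\item For all $\om \in M_*$, we have $1 \ot (\om \ot \io)(X^*) = \Theta^*\bigl((\io \ot \om)(V^*) \ot 1\bigr)\Theta$.
\item The pair $(U_{12}X_{13}, 1 \ot \pi)$ on $H \ot K$ is unitarily equivalent to a multiple of $(W,\io)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Y = (\io \ot \pi)(V)$. Covariance gives $Y_{13}X_{23} = X_{23}V_{12}Y_{13}$. Since $X_{13}X_{23} = V_{12}X_{13}V_{12}^*$, we get $\Theta_{13}X_{23} = V_{12}\Theta_{13}$, which proves the first statement.

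Next, $\Theta(a \ot 1)\Theta^* = X(\io \ot \pi)(\de(a))X^* = 1 \ot \pi(a)$. As $Y_{23}$ commutes with $W_{12}$, we also have $\Theta_{23}W_{12}\Theta_{23}^* = X_{23}W_{12}X_{23}^* = W_{12}X_{13}$. The second statement now follows from \eqref{eq.U}.
\end{proof}

\section{Fixed points of compact operators}\label{sec.fixed}

{\it In this section and the next, $(M,\de)$ is a regular l.c.\ quantum group.}

\begin{definition}
Let $\cT$ be the linear span of the maps
$$\Mh' \to \Mh' : z \mapsto b \, (\io \ot \om_{p,q})\delta(z) \; , \qquad b \in \cP , \; p \in D(\varrho^{1/2}) , \; q \in H \; .$$
For $T \in \cT$, put $T^\sharp(z) = T(z^*)^*$. By \eqref{eq.right}, $T$ preserves $\cN$ and there is a unique $T_H \in \B(H)$ satisfying $\Lambda'(Tw) = T_H\Lambda'(w)$ for all $w \in \cN$.
\end{definition}

Note that $T_H$ is a finite sum of products $ba$ with $b \in \cP$ and $a \in \Ac$.

\begin{lemma}\label{lem.compact}
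For $T \in \cT$, the maps $T$ and $T^\sharp$ are completely bounded, are compact for the norm of $\Mh'$, and take values in $\Ahc$. The operators $T_H$ form a dense subspace of $\K(H)$.
\end{lemma}
\begin{proof}
Complete boundedness is clear, and the last statement follows from \eqref{eq.right} and \eqref{eq.reg1}. The map $T^\sharp$ is a sum of maps
$$z \mapsto (1 \ot q^*)V^*(1 \ot z)V(b \ot p) \quad\text{with}\quad b \in \Ahc, \; p,q \in H \; .$$
Since $V(b \ot p) \in \Ahc \ot H$, such a map is a norm limit of sums of maps
$$z \mapsto (1 \ot q^*)V^*(b' \ot 1)(1 \ot zp') \quad\text{with}\quad b' \in \Ahc, \; p' \in H \; .$$
By \eqref{eq.reg2}, the operator $(1 \ot q^*)V^*(b' \ot 1)$ is a norm limit of finite sums $\sum_i b_i \ot q_i^*$ with $b_i \in \Ahc$. So $T^\sharp$ is a norm limit of finite rank maps into $\Ahc$. The same then holds for $T$.
\end{proof}

\begin{definition}
We put
$$\cS = \{ w \in \cN \mid Tw = w \text{ for some } T \in \cT \} \; , \qquad \cX = \{ v^*\Lambda'(w) \mid v,w \in \cS \} \subset H \; .$$
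\end{definition}

The vectors in $\cX$ will replace compactly supported functions. We first check that there are enough of them.

\begin{lemma}\label{lem.enough}
\begin{enumerate}
\item The set $\Lambda'(\cS)$ is dense in $H$.
\item If $x \in M$ and $x\cX = \{0\}$, then $x = 0$.
\item There is a dense subspace $\cD \subset H$ such that, for all $\xi \in \cX$ and $\eta \in \cD$, there exist $\xi' \in \cX$ and $\eta' \in \cD$ with
$$\bigl((\io \ot \om_{\xi,\eta})(V^*)\bigr)^* = (\io \ot \om_{\xi',\eta'})(V^*) \; .$$
\end{enumerate}
\end{lemma}
\begin{proof}
1) Since $\Lambda'$ is closed, $\cN$ is a Banach space for the norm $\|w\| + \|\Lambda'(w)\|$. By Lemma \ref{lem.compact}, every $T \in \cT$ is compact on this space. Let $\zeta \in H$ be a unit vector and take $T_H$ close to the projection $\zeta\zeta^*$. Then $T_H$ has a simple eigenvalue $t$ close to $1$, with an eigenvector close to $\zeta$.

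If $T - t$ were injective on $\cN$, it would be surjective by the Fredholm alternative. The range of $T_H - t$ would then contain the dense space $\Lambda'(\cN)$. This is impossible, because that range is closed and of codimension one. So $Tw = tw$ for some non-zero $w \in \cN$. All scalar multiples of $w$ belong to $\cS$, and $\Lambda'(w)$ spans the eigenspace of $T_H$ for $t$.

2) Take a non-zero $v \in \cS$. By 1), $xv^* = 0$. As $1 \ot v^*$ commutes with $W$, we get $\de(x)(1 \ot v^*) = 0$. Thus $(\io \ot \om_\zeta)\de(x^*x) = 0$ for a non-zero vector $\zeta \in v^*H$, and \eqref{eq.inv} gives $x = 0$.

3) Let $S'$ be the closure of the map $\Lambda'(z) \mapsto \Lambda'(z^*)$, $z \in \cN \cap \cN^*$, and let $F'$ be its adjoint. Then $F'$ is an involution of its domain $\cD$. Given $\xi = \Lambda'(v^*w) \in \cX$ and $\eta \in \cD$, put $\xi' = S'\xi = w^*\Lambda'(v)$ and $\eta' = F'\eta$. Write $c_\om = (\om \ot \io)(V^*)$ and $\overline{\om}(x) = \overline{\om(x^*)}$. By \eqref{eq.left}, $S'c_\om\xi = c_{\overline{\om}}\,\xi'$. Therefore
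$$\la c_{\overline{\om}}\,\xi',\eta' \ra = \la S'c_\om\xi, F'\eta \ra = \overline{\la c_\om\xi,\eta \ra} \quad\text{for all } \om \in \B(H)_* \; .$$
This is the required equality, evaluated at $\overline{\om}$.
\end{proof}

The following lemma turns compactness into an estimate. It is an elementary relative of Krasnosel'ski\u{\i}'s theorem on interpolation of compact operators \cite{Kra}.

\begin{lemma}\label{lem.approx}
Let $S$ be a compact operator on a Banach space $E$. Let $E_1 \subset E$ be a dense $S$-invariant subspace with a seminorm $|\cdot|$ for which $S$ is bounded. If $y \in E$ and $Sy = y$, there exist $C \geq 1$ and $y_m \in E_1$ such that
$$y = \sum_{m=0}^\infty y_m \; , \qquad \|y_m\| \leq C\,4^{-m} \; , \qquad |y_m| \leq C^{m+1} \; .$$
\end{lemma}
\begin{proof}
The image under $S$ of the unit ball is covered by finitely many balls of radius $1/4$ with centers in $E_1$. So there is a constant $\kappa$ such that each $r \in E$ admits $r' \in E_1$ with $\|Sr - r'\| \leq \|r\|/4$ and $|r'| \leq \kappa\|r\|$. Define $s_0 = 0$ and $s_{m+1} = Ss_m + (y - s_m)'$. Then
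$$y - s_{m+1} = S(y - s_m) - (y - s_m)' \; ,$$
so that $\|y - s_m\| \leq 4^{-m}\|y\|$. If $c$ is a bound for $S$ on $E_1$, we also have $|s_{m+1}| \leq c|s_m| + \kappa\|y\|$. Take $y_m = s_{m+1} - s_m$.
\end{proof}

We apply this to a space of columns of convolution operators, with a seminorm of $L^1$-type.

\begin{definition}
Let $\cR$ be the set of operators $R : H \to H \ot H$ of the form
\begin{equation}\label{eq.R}
R = q_3^* \, V^\sigma_{13} \, p_{23} \; , \qquad V^\sigma = (\io \ot \sigma)(V) \; ,
\end{equation}
where $\sigma$ is a normal unital representation of $M$ on a Hilbert space $L$, $p \in H \ot L$ and $q \in L$. Let $|R|$ be the infimum of $\|p\|\,\|q\|$ over all such presentations.
\end{definition}

Normalizing $\|p\| = \|q\|$ and taking direct sums, we see that $\cR$ is a vector space and that $|\cdot|$ is a seminorm. Elementary tensors $p$ give exactly the operators $\rho(\om) \ot \xi$. Hence $\cR$ is a dense subspace of $\Ahc \ot H$.

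\begin{proposition}\label{prop.columns}
Let $v,w \in \cS$ and put $R_{v,w} = V^*(v^* \ot \Lambda'(w))$. There exist $C \geq 1$ and $R_m \in \cR$ such that
$$R_{v,w} = \sum_{m=0}^\infty R_m \; , \qquad \|R_m\| \leq C\,4^{-m} \; , \qquad |R_m| \leq C^{m+1} \; .$$
\end{proposition}
\begin{proof}
Take $T,T' \in \cT$ with $Tv = v$ and $T'w = w$. Let $E = \Ahc \ot H$ and $S = T^\sharp \ot T'_H$. By Lemma \ref{lem.compact}, $S$ is a compact operator on $E$, as one sees by approximating $T'_H$ by finite rank operators. The element $y = v^* \ot \Lambda'(w)$ belongs to $E$ and is fixed by $S$.

Left multiplication by $V$ is an isometric bijection of $E$. So $E_1 = V\cR$ is dense in $E$, and we give $VR$ the seminorm $|R|$. By Lemma \ref{lem.approx}, it is enough to show that $S$ preserves $E_1$ and is bounded on it.

Now $S$ is a finite sum of compositions of the four operations below. Let $R$ be as in \eqref{eq.R}, let $a \in M'$ and let $\om = \om_{p',q'}$ with $p',q' \in H$. Every element of $M_*$ has this form. Using $(\delta \ot \io)(V) = V_{13}V_{23}$ in the second line and the pentagon equation $V_{24}V_{12} = V_{12}V_{14}V_{24}$ in the fourth, we get
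\begin{align*}
VR\,\rho(\om) &= V \; q_3^* q_4'^* \; V^\sigma_{13}V_{14} \; (p_{23}\,p'_4) \; ,\\
\bigl((\io \ot \om)\delta \ot \io\bigr)(VR) &= V \; q_3^* \; V^\sigma_{13} \; (q_4'^* V_{42}V^\sigma_{43}\, p'_4\, p_{23}) \; ,\\
(1 \ot a)VR &= V \; q_3^* \; V^\sigma_{13} \; (a_2\, p_{23}) \; ,\\
(1 \ot \rho(\om))VR &= V \; q_3^* q_4'^* \; V_{14}V^\sigma_{13} \; (V_{24}\,p_{23}\,p'_4) \; .
\end{align*}
Each expression in parentheses on the right is a vector which does not involve the first leg. Since $(\io \ot \de)(V) = V_{12}V_{13}$, both $V^\sigma_{13}V_{14}$ and $V_{14}V^\sigma_{13}$ are of the form $V^{\sigma'}$ for a normal unital representation $\sigma'$ on $L \ot H$. So all four operations preserve $E_1$. The third is bounded by $\|a\|$ and the others by $\|p'\|\,\|q'\|$.
\end{proof}

\section{Growth of convolution products}\label{sec.growth}

If $\Omega$ is a compact subset of a l.c.\ group, there is a function in the Fourier algebra which equals $1$ on $\Omega^n$ and whose norm is at most exponential in $n$. We prove the following counterpart.

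\begin{theorem}\label{thm.growth}
Let $F \subset \cX$ be finite and let $\eps > 0$. There is a constant $C$ with the following property. For every $n \geq 1$, there exists $\om \in \B(H)_*$ with $\|\om\| \leq C^n$ such that $u = (\om \ot \io)(V^*)$ satisfies
$$\bigl\| \de^{(j)}(1-u)(\xi_1 \ot \cdots \ot \xi_j) \bigr\| \leq \eps^n \quad\text{for all } 1 \leq j \leq n \text{ and } \xi_1,\ldots,\xi_j \in F \; .$$
\end{theorem}

We first need a way to measure how far a vector is spread out.

\begin{definition}
Let $L$ be a Hilbert space and $\zeta \in H \ot L$. The \emph{marginal} of $\zeta$ is the functional $x \mapsto \la (x \ot 1)\zeta,\zeta \ra$ on $M$. We put
$$N(\zeta) = \inf \{ \psi(h)^{1/2} \mid h \in M^+ , \; \zeta\zeta^* \leq h \ot 1 \} \in [0,\infty] \; .$$
\end{definition}

\begin{lemma}\label{lem.N}
\begin{enumerate}
\item We have $N(\zeta_1 + \zeta_2) \leq N(\zeta_1) + N(\zeta_2)$, and $N$ is finite on a dense subspace of $H$.
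\item If a contraction $G : H \ot L \to H \ot L'$ intertwines $x \ot 1$ with $x \ot 1$ for all $x \in M$, then $N(G\zeta) \leq N(\zeta)$.
\item If $R \in \cR$ and $N(\zeta) < \infty$, the vector $(R \ot 1)\zeta \in H \ot (H \ot L)$ satisfies $N((R \ot 1)\zeta) \leq |R|\,N(\zeta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For subadditivity, take $t_i > N(\zeta_i)$ in the inequality
$$(\zeta_1 + \zeta_2)(\zeta_1 + \zeta_2)^* \leq (t_1 + t_2)(t_1^{-1}\zeta_1\zeta_1^* + t_2^{-1}\zeta_2\zeta_2^*) \; .$$
Further, $N$ is finite on $h^{1/2}H$ whenever $\psi(h) < \infty$. This proves 1). Statement 2) follows from $G(h \ot 1)G^* = (h^{1/2} \ot 1)GG^*(h^{1/2} \ot 1) \leq h \ot 1$. Finally, if $R$ is as in \eqref{eq.R}, the inequality $pp^* \leq \|p\|^2\,1$ gives
$$RhR^* \leq \|p\|^2 \, (\io \ot \om_q\sigma)\de(h) \ot 1 \; ,$$
and 3) follows from \eqref{eq.inv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.growth}]
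We begin with some choices that do not depend on $n$. Fix $v_0 \in \cS$ such that $k = \Lambda'(v_0)$ is a unit vector. Fix $\zeta_0 \in H$ with $N(\zeta_0) < \infty$ and $\xi_0 := v_0^*\zeta_0 \neq 0$. The right bounded vectors for $\psi$ form a dense subspace of $H$. So we can fix $\eta_0 \in H$ and $a_0 \in M'$ such that
$$\la \xi_0,\eta_0 \ra = 1 \quad\text{and}\quad x\eta_0 = a_0\Gamma(x) \quad\text{for all } x \in \cN_\psi \; .$$
Put $\eps_1 = \eps/(1 + 2\|\eta_0\|)$. Take a finite set $\cS_0 \subset \cS$ containing $v_0$ such that every element of $F$ is of the form $v^*\Lambda'(w)$ with $v,w \in \cS_0$. Take $C_0 \geq \max(1,\|\zeta_0\|,N(\zeta_0))$ which serves as the constant in Proposition \ref{prop.columns} for all $v,w \in \cS_0$. Finally, take an integer $\ell \geq 1$ with $(2C_0)^3\,2^{-\ell} \leq \eps_1$.

\smallskip
\emph{Step 1: a recursion.} Let $1 \leq j \leq n$ and let $\xi_i = v_i^*\Lambda'(w_i) \in F$ for $1 \leq i \leq j$, with $v_i,w_i \in \cS_0$. Put $w_{j+1} = v_0$ and $k_i = \Lambda'(w_i)$, so that $k_{j+1} = k$. For $0 \leq i \leq j$, put
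$$\nu_i = \om_{\xi_0} * \cdots * \om_{\xi_i}$$
and choose $\theta_i \in H$ with $\om_{\theta_i} = \nu_i$ on $M$. Define
$$\zeta_i = \Sigma W(\theta_{i-1} \ot k_i) \in H \ot H \qquad (1 \leq i \leq j+1) \; .$$
The marginal of $\zeta_i$ is $\nu_{i-1} * \om_{k_i}$. For $1 \leq i \leq j$, the operator $1 \ot v_i^*$ commutes with $W$. Hence $(v_i^* \ot 1)\zeta_i = \Sigma W(\theta_{i-1} \ot \xi_i)$, and this vector has marginal $\nu_i$. Also $v_0^*\zeta_0 \in H = H \ot \C$ has marginal $\nu_0$.

Write $R^{(i)} = R_{v_i,w_{i+1}}$ for $0 \leq i \leq j$. Since $V(x \ot 1)V^* = \de(x)$, the marginal of $(R^{(i)} \ot 1)\zeta_i$ is $\nu_i * \om_{k_{i+1}}$. This is also the marginal of $\zeta_{i+1}$. So there are partial isometries $G_i$, intertwining the representations of $M$ on the first leg, such that $\zeta_{i+1} = G_i(R^{(i)} \ot 1)\zeta_i$. We conclude that
\begin{equation}\label{eq.product}
\zeta_{j+1} = G_j(R^{(j)} \ot 1) \cdots G_1(R^{(1)} \ot 1)\,G_0R^{(0)}\zeta_0 \; .
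\end{equation}

\smallskip
\emph{Step 2: a projection of exponentially bounded weight.} Expand every $R^{(i)}$ in \eqref{eq.product} by Proposition \ref{prop.columns}. This writes $\zeta_{j+1}$ as a sum of vectors $\zeta(m)$, indexed by tuples $m = (m_0,\ldots,m_j)$ of non-negative integers. With $|m| = \sum_i m_i$, Lemma \ref{lem.N} gives
$$\|\zeta(m)\| \leq C_0^{j+2}\,4^{-|m|} \; , \qquad N(\zeta(m)) \leq C_0^{j+2+|m|} \; .$$
Let $\zeta'$ be the sum of the terms with $|m| \leq \ell n$. Since $\sum_m 2^{-|m|} = 2^{j+1}$, there are at most $2^{\ell n + j+1}$ such terms. Using $j + 2 \leq 3n$, we find
$$\|\zeta_{j+1} - \zeta'\| \leq (2C_0)^{3n}\,2^{-\ell n} \leq \eps_1^n \; , \qquad N(\zeta') \leq (2C_0)^{(3+\ell)n} \; .$$

There are at most $(\#F + 1)^n$ tuples $(\xi_1,\ldots,\xi_j)$ with $j \leq n$. Adding up the elements of $M^+$ that dominate the corresponding operators $\zeta'\zeta'^*$, we obtain a single $h \in M^+$ such that $\zeta'\zeta'^* \leq h \ot 1$ for all tuples and $\psi(h) \leq C_1^n$. Here $C_1$ does not depend on $n$.

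Let $e$ be the spectral projection of $h$ for the interval $(\eps_1^{2n},\infty)$. Then $\|((1-e) \ot 1)\zeta'\|^2 \leq \|(1-e)h\| \leq \eps_1^{2n}$. Hence $\|((1-e) \ot 1)\zeta_{j+1}\| \leq 2\eps_1^n$. We have shown that, for all tuples,
\begin{equation}\label{eq.e}
\psi(e) \leq (C_1\eps_1^{-2})^n \; , \qquad (\om_{\xi_0} * \om_{\xi_1} * \cdots * \om_{\xi_j} * \om_k)(1-e) \leq 4\eps_1^{2n} \; .
\end{equation}

\smallskip
\emph{Step 3: smoothing.} Define
$$e' = (\io \ot \om_k)\de(e) \quad\text{and}\quad u = (\om_{\xi_0,\eta_0} \ot \io)\de(e') \; .$$
Because $\la \xi_0,\eta_0 \ra = \|k\| = 1$, we have
$$\de^{(j)}(1-u)(\xi_1 \ot \cdots \ot \xi_j) = (\eta_0^* \ot 1 \ot k^*)\,\de^{(j+2)}(1-e)\,(\xi_0 \ot \xi_1 \ot \cdots \ot \xi_j \ot k) \; .$$
By \eqref{eq.e}, the norm of this vector is at most $2\|\eta_0\|\eps_1^n \leq \eps^n$.

Since $0 \leq e' \leq 1$, formula \eqref{eq.inv} gives $\psi(e'^2) \leq \psi(e)$. For $\mu \in M_*$, formula \eqref{eq.Gamma} gives
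$$\mu(u^*) = \la (\io \ot \mu)\de(e')\,\eta_0,\xi_0 \ra = \la \rho(\mu)\Gamma(e'), a_0^*\xi_0 \ra \; .$$
So $u = (\om \ot \io)(V^*)$ for $\om = \om_{a_0^*\xi_0,\Gamma(e')}$. Finally, $\|\om\| \leq \|a_0^*\xi_0\|\,\psi(e)^{1/2}$, which is at most $C^n$ by \eqref{eq.e}.
\end{proof}

\section{Regularity implies strong regularity}\label{sec.main}

\begin{theorem}\label{thm.main}
Every regular locally compact quantum group is strongly regular.
\end{theorem}

\begin{proof}
We have to show that $\lambda$ is isometric. Represent $B = \Ahu \lf A$ faithfully on a Hilbert space $K$, through a covariant pair $(X,\pi)$. Write $b(\xi,\eta) = (\om_{\xi,\eta} \ot \io)(X^*)$. A \emph{word} of length $j \geq 1$ is an expression
$$y = \pi(a_j)\,b(\xi_j,\eta_j)\,\pi(a_{j-1}) \cdots \pi(a_1)\,b(\xi_1,\eta_1)\,\pi(a_0) \; , \qquad a_i \in A , \; \xi_i \in \cX , \; \eta_i \in \cD \; .$$
Its \emph{size} is $s(y) = \prod_i \|a_i\| \prod_i \|\eta_i\|$. The linear span $B_0$ of the words is a subalgebra of $B$. It is self-adjoint by Lemmas \ref{lem.enough}(3) and \ref{lem.absorb}(1). By Lemma \ref{lem.enough}(2), the functionals $\om_{\xi,\eta}$ with $\xi \in \cX$ and $\eta \in \cD$ span a dense subspace of $M_*$. So $B_0$ is dense in $B$.

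Let $\widetilde{\lambda} : B \to \B(H \ot K)$ be the representation given by the pair $(U_{12}X_{13},1 \ot \pi)$. For $\om \in \B(H)_*$, put $\Phi_\om = (\om \ot \io)\widetilde{\lambda}$. By Lemma \ref{lem.absorb}(2),
\begin{equation}\label{eq.Phi}
\|\Phi_\om(y)\| \leq \|\om\|\,\|\lambda(y)\| \quad\text{for all } y \in B \; .
\end{equation}

We compare $y$ and $\Phi_\om(y)$ for a word $y$. On $H^{\ot j} \ot K$, with legs labeled $1,\ldots,j,K$, consider
$$Y = \pi(a_j)_K \, X^*_{jK} \, \pi(a_{j-1})_K \cdots \pi(a_1)_K \, X^*_{1K} \, \pi(a_0)_K \; .$$
With $\xi = \xi_1 \ot \cdots \ot \xi_j$ and $\eta = \eta_1 \ot \cdots \ot \eta_j$, we have $y = (\eta^* \ot 1)Y(\xi \ot 1)$. To compute $\widetilde{\lambda}(y)$, we add a copy of $H$ labeled $0$ and replace each $X^*_{iK}$ by $X^*_{iK}U^*_{i0}$. The factors $U^*_{i0}$ can be moved to the right, keeping their order. So $Y$ is replaced by
$$Y \, U^*_{j0} \cdots U^*_{10} = Y \, (\de^{(j)} \ot \io)(U^*) \; .$$
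Hence $\Phi_\om(y) = (\eta^* \ot 1)Y(\de^{(j)}(u)\xi \ot 1)$, where $u = (\om \ot \io)(V^*)$. Therefore,
\begin{equation}\label{eq.error}
\|y - \Phi_\om(y)\| \leq s(y) \, \|\de^{(j)}(1-u)\xi\| \; .
\end{equation}

Let $x \in B_0$ be self-adjoint. We claim that $\Sp(x) \subset \Sp(\lambda(x)) \cup \{0\}$. Suppose on the contrary that $t \in \Sp(x)$ is non-zero and does not belong to $\Sp(\lambda(x))$. Fix $0 < \eps < \min(1,|t|)$.

Write $x$ as a finite sum of words of length at most $d$ and of total size at most $c$, where $c \geq 1$. Let $F \subset \cX$ be the finite set of vectors $\xi_i$ occurring in them. Then $x^i$ is a sum of words of length at most $di$ and of total size at most $c^i$, with vectors in the same set $F$. Apply Theorem \ref{thm.growth} with $\eps/c$ in place of $\eps$ and $dn$ in place of $n$. By \eqref{eq.error}, we get a constant $C$ and functionals $\om_n$ such that
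$$\|\om_n\| \leq C^n \quad\text{and}\quad \|x^i - \Phi_{\om_n}(x^i)\| \leq \eps^n \quad\text{for all } 1 \leq i \leq n \; .$$

Choose $r > 0$ with $Cr < |t|$. Since $\lambda(x)$ is compact, only finitely many points of its spectrum lie outside $[-r,r]$. Let $g$ be the monic polynomial having these points as its roots. Let $l$ be its degree and $\|g\|_1$ the sum of the absolute values of its coefficients. Note that $g(t) \neq 0$. For $n > l$, put $f_n(z) = z^{n-l}g(z)$. Using \eqref{eq.Phi}, we get
\begin{align*}
|t|^{n-l}\,|g(t)| \leq \|f_n(x)\| &\leq C^n\,\|f_n(\lambda(x))\| + \|g\|_1\,\eps^n \\
&\leq C^n r^{n-l} \max_{[-r,r]}|g| + \|g\|_1\,\eps^n \; .
\end{align*}
As $Cr < |t|$ and $\eps < |t|$, this fails for large $n$. The claim is proved.

So $\|x\| = \|\lambda(x)\|$ for all self-adjoint $x \in B_0$. Taking $x = y^*y$, we see that $\lambda$ is isometric on $B_0$, and hence on $B$.
\end{proof}

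\section{Mackey and Green imprimitivity}\label{sec.imprim}

We recall the objects defined in \cite{Vaes}. Let $(M_1,\de_1)$ be a closed quantum subgroup of $(M,\de)$, given by a faithful normal unital $^*$-homomorphism $\hat{\pi} : \Mh_1 \to \Mh$ respecting the comultiplications. Right translation is the coaction $\alpha : M \to M \ot M_1$ with $(\alpha \ot \io)(W) = W_{13}(\io \ot \hat{\pi})(W_1)_{23}$. Put $Q = \{ x \in M \mid \alpha(x) = x \ot 1 \}$. A coaction $\beta$ of $(A,\de)$ on a \cst-algebra $C$ is \emph{continuous} if $[\beta(C)(A \ot 1)] = A \ot C$.

A \emph{quantum homogeneous space} is a strongly dense \cst-subalgebra $D \subset Q$ on which $\de$ restricts to a continuous coaction, and for which $\de : Q \to \M(\K(H) \ot D)$ is well defined and strong$^*$-to-strict continuous on the unit ball. There is at most one such $D$, whether or not $(M,\de)$ is regular (\cite{Vaes}, proof of Theorem 6.1).

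Let $\eta$ be a continuous coaction of $(A_1,\de_1)$ on $C$, and put
$$\widetilde{C} = \{ z \in \M(\K(H) \ot C) \cap (M' \ot 1)' \mid (\alpha \ot \io)(z) = (\io \ot \eta)(z) \} \; .$$
An \emph{induced \cst-algebra} is a \cst-subalgebra $\Ind C \subset \widetilde{C}$ which acts non-degenerately on $H \ot C$, on which $\de \ot \io$ is a continuous coaction, and for which $\de \ot \io : \widetilde{C} \to \M(\K(H) \ot \Ind C)$ is well defined and strictly continuous on the unit ball.

\begin{theorem}\label{thm.imprim}
For a locally compact quantum group $(A,\de)$, the following are equivalent.
\begin{enumerate}
\item $(A,\de)$ is regular.
\item $(A,\de)$ is strongly regular.
\item For every closed quantum subgroup $(A_1,\de_1)$ and every continuous coaction of it on a \cst-algebra $C$, the algebras $D$ and $\Ind C$ exist, and there are Morita equivalences
\begin{align*}
\Ahu \lf D &\Morita \Ahu_1 \; , & \Ahu \lf \Ind C &\Morita \Ahu_1 \lf C \; ,\\
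\Ah \lr D &\Morita \Ah_1 \; , & \Ah \lr \Ind C &\Morita \Ah_1 \lr C \; ,
\end{align*}
which are covariant for the dual coactions.
\item $\Ahu \lf A$ is Morita equivalent to $\C$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{thm.main} says that 1) implies 2). That 2) implies 3) is the content of Theorems 6.1, 6.2, 7.2 and 7.3 in \cite{Vaes}. For the one-point subgroup, $D = A$, so 3) implies 4). If 4) holds, $\Ahu \lf A$ is isomorphic to the compact operators on some Hilbert space. The image of its irreducible representation $\lambda$ is then $\K(H)$, and 1) follows.
\end{proof}

In the same way, Theorem \ref{thm.main} and Theorem 5.1 in \cite{Vaes} characterize induced corepresentations.

\begin{corollary}
Let $(M_1,\de_1)$ be a closed quantum subgroup of a regular l.c.\ quantum group $(M,\de)$. A unitary corepresentation $Z$ of $(M,\de)$ on a \cst-module $\mathcal{F}$ is induced from $(M_1,\de_1)$ exactly when there is a unital $^*$-homomorphism $\theta : Q \to \mathcal{L}(\mathcal{F})$, strong$^*$ continuous on the unit ball, with $(\io \ot \theta)\de(x) = Z^*(1 \ot \theta(x))Z$ for all $x \in Q$.
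\end{corollary}

\section{A subgroup without a quantum homogeneous space}\label{sec.counter}

Theorem \ref{thm.imprim} leaves room for $D$ to exist in general, with only the Morita equivalences failing. We now rule this out.

\begin{theorem}\label{thm.counter}
There exist a l.c.\ quantum group $(M,\de)$ and a closed quantum subgroup such that $\de$ does not restrict to a continuous coaction on any strongly dense \cst-subalgebra of $Q$. In particular, this subgroup has no quantum homogeneous space.
\end{theorem}

We start from a l.c.\ quantum group $(M_0,\de_0)$ with two properties.
\begin{itemize}
\item It is co-amenable: there is a character $\epsilon$ on $A_0$ with $(\epsilon \ot \io)(W_0) = 1$.
\item The space $[\cC(W_0)]$ contains a non-compact operator.
\end{itemize}
The quantum group $E_\mu(2)$ will do. It is co-amenable \cite{Jac}, and Baaj \cite{Baaj} showed that $[\cC(W_0)]$ strictly contains $\K(H_0)$.

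Let $(N,\de_N)$ be the direct product of $(M_0,\de_0)$ with itself. So $N = M_0 \ot M_0$ acts on $H_N = H_0 \ot H_0$, the reduced \cst-algebra is $A_N = A_0 \ot A_0$, and we have the right regular corepresentation $V_N \in \M(\K(H_N) \ot A_N)$. Let $P = N \oplus Ns$ be the crossed product of $N$ by $\mathbb{Z}/2\mathbb{Z}$, where the self-adjoint unitary $s$ implements the flip. Extend $\de_N$ to $\de_P$ by $\de_P(s) = s \ot s$. Composing the Haar weights of $N$ with the conditional expectation $P \to N$ gives Haar weights on $P$, so $(P,\de_P)$ is a l.c.\ quantum group. In $N \ot \Mh_0 = M_0 \ot M_0 \ot \Mh_0$, put
$$Z = (W_0)_{13} \; , \qquad Z' = (s \ot 1)Z(s \ot 1) = (W_0)_{23} \; .$$
From now on, $N$ and $P$ count as a single leg.

The unitary $Z \in P \ot \Mh_0$ is a bicharacter: $(\de_P \ot \io)(Z) = Z_{13}Z_{23}$ and $(\io \ot \deh_0)(Z) = Z_{13}Z_{12}$. Let $(M,\de)$ be the associated \emph{generalized quantum double} of Baaj and Vaes \cite{BV}:
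$$M = P \ot \Mh_0 \; , \qquad \de(x \ot y) = Z_{32} \, \de_P(x)_{13} \, \deh_0(y)_{24} \, Z_{32}^* \; .$$
This is a l.c.\ quantum group having $(\Mh_0,\deh_0)$ as a closed quantum subgroup (\cite{BV}, Theorem 5.3; see also \cite{DKV}, Lemma 7.13). The right translation coaction is $\alpha = \io \ot \deh_0$. Hence $Q = P \ot 1$, which we identify with $P$.

\begin{proof}[Proof of Theorem \ref{thm.counter}]
Suppose that $\de$ restricts to a continuous coaction on a strongly dense \cst-subalgebra $D \subset P$. Represent $P$ faithfully and normally on $H_P = H_N \ot \C^2$, with $N$ acting on the first factor. Since $A$ acts non-degenerately on $H_P \ot H_0$, continuity implies that
\begin{equation}\label{eq.tight}
Z_{32} \, \de_P(x)_{13} \, Z_{32}^* \, (\zeta \ot \xi \ot 1) \in H_P \ot H_0 \ot P \quad\text{for all } x \in D , \; \zeta \in H_P , \; \xi \in H_0 \; .
\end{equation}
Recall that the space on the right is a norm closure.

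The map $E : P \to N$, $E(y_0 + ys) = y$, is normal and completely contractive. So $E(D)$ is $\sigma$-weakly dense in $N$. For $y \in N$, put
$$\gamma(y) = Z_{32} \, \de_N(y)_{13} \, Z'^*_{32} \; .$$
Then $(\io \ot \io \ot E)(Z_{32}\de_P(x)_{13}Z_{32}^*) = \gamma(E(x))\,s_1$ for all $x \in P$. Applying $E$ to the last leg of \eqref{eq.tight}, we get
$$\gamma(y)(\zeta \ot \xi \ot 1) \in H_N \ot H_0 \ot N \quad\text{for all } y \in E(D) , \; \zeta \in H_N , \; \xi \in H_0 \; .$$
Because $\de_N(y) = V_N(y \ot 1)V_N^*$, we have $\gamma(y) \in \M(\K(H_N \ot H_0) \ot A_N)$. So the coordinates of the above column lie in $\M(A_N)$, and the column belongs to $H_N \ot H_0 \ot \M(A_N)$.

We may therefore apply $\kappa = \epsilon \ot \io : A_N \to A_0$ to the last leg. This sends $Z$ to $1$ and $Z'$ to $W_0$. Writing $V_\kappa = (\io \ot \kappa)(V_N) \in \M(\K(H_N) \ot A_0)$, we obtain
\begin{equation}\label{eq.tight2}
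\bigl(V_\kappa(y \ot 1)V_\kappa^*\bigr)_{13} \, (W_0^*)_{32} \, (\zeta \ot \xi \ot 1) \in H_N \ot H_0 \ot \M(A_0) \; .
\end{equation}
Consider the closed subspace
$$I = \{ a \in A_0 \mid (a \ot 1)W_0^*(1 \ot H_0) \subset A_0 \ot H_0 \} \; .$$
Contract the first leg of \eqref{eq.tight2} with a vector and multiply the third leg on the left by an element of $A_0$. This gives
$$I \supset [(H_N^* \ot A_0) \, V_\kappa \, (E(D) \ot 1) \, V_\kappa^* \, (H_N \ot 1)] \; .$$
Right multiplication by $V_\kappa$ or $V_\kappa^*$ maps $H_N^* \ot A_0$ onto itself. Also $[H_N^*E(D)] = H_N^*$, by the density of $E(D)$. Hence $I = A_0$.

Since $[H_0^*A_0] = H_0^*$, it follows that $(\eta^* \ot 1)W_0^*(1 \ot \xi)$ is compact for all $\xi,\eta \in H_0$. The formula $W_0^* = (\Jh_0 \ot J_0)W_0(\Jh_0 \ot J_0)$ then gives $[\cC(W_0)] \subset \K(H_0)$, contrary to the choice of $(M_0,\de_0)$.
\end{proof}

\section{Final remarks}

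By Theorem \ref{thm.main}, the other results of \cite{Vaes} stated under strong regularity also hold for all regular quantum groups. These include the characterization of induced coactions (Theorem 9.2) and the Green--Rieffel--Mansfield imprimitivity theorem for maximal coactions (Theorem 10.1).

Theorem \ref{thm.main} is also a Stone--von Neumann theorem: for a regular quantum group, every covariant pair is a multiple of $(W,\io)$. By Proposition 2.2 in \cite{HHKT}, it follows as well that the trivial coaction of a regular quantum group on $\C$ is maximal.

Our criterion concerns all closed quantum subgroups at once. A non-regular quantum group can still have particular subgroups for which imprimitivity holds, such as open ones \cite{KKSS}. We do not characterize these subgroups here.

\end{document}
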